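\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Coordinates for the characters of the modular group\\
in the isometries of $\mathrm{SL}_3(\R)/\mathrm{SO}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Porti proved that the nontrivial components of the variety of characters of
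$\mathrm{PSL}_2(\mathbb Z)$ in the isometry group of
$\mathrm{SL}_3(\R)/\mathrm{SO}(3)$ are a closed half-plane and two copies of
$\R^3$. We give a short proof by linear algebra, with explicit homeomorphisms.
We also derive his criterion for Anosov representations from a single
invariant cone.
\end{abstract}

\section{Introduction}
\label{Section:introduction}

Consider the modular group and the symmetric space
\[
\Gamma=\mathrm{PSL}_2(\mathbb Z)\cong\langle a,b\mid a^2=b^3=1\rangle,
\qquad X=\mathrm{SL}_3(\R)/\mathrm{SO}(3).
\]
The goal of this note is an elementary computation of the variety of
characters $\mathcal X(\Gamma,\Isom(X))$, that is, of the space of closed
conjugation orbits in $\hom(\Gamma,\Isom(X))$.

A representation that kills neither generator belongs to one of three
components. We write $\hom_i(\Gamma,\Isom(X))$ for the set of
representations $\rho$ such that $\rho(b)$ has order three and
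\[
\rho(a)\text{ is }
\begin{cases}
\text{an element of order two in }\mathrm{SL}_3(\R) & (i=0),\\
\text{the inversion at a point} & (i=1),\\
\text{the reflection in a totally geodesic hyperbolic plane} & (i=2),
\end{cases}
\]
and $\mathcal X_i(\Gamma,\Isom(X))$ for its space of closed orbits.

\begin{Theorem}[Porti \cite{Porti}]
\label{Theorem:topology}
The component $\mathcal X_0(\Gamma,\Isom(X))$ is homeomorphic to
$[0,1]\times[0,+\infty)$. The components $\mathcal X_1(\Gamma,\Isom(X))$ and
$\mathcal X_2(\Gamma,\Isom(X))$ are homeomorphic to $\R^3$.
\end{Theorem}

The case $i=1$ goes back to Schwartz \cite{SchwartzPatterns,SchwartzPappus},
who reduced it to a linear action of $S^1\times\mathbb Z_2$ on $\C^2$. The
proof in \cite{Porti} first characterizes closed orbits through the asymptotic
geometry of the fixed point sets of $\rho(a)$ and $\rho(b)$. For $i=0,2$ it
then determines each level set of the distance between these two sets, using a
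family of spherical conics when $i=2$, and it studies how the level sets
collapse as the distance tends to zero.

Our proof needs none of these steps, and uses no geometry of $X$ beyond the
description of its isometry group. We normalize $\rho(b)$ and regard $\rho(a)$
as a matrix. For $i=0$, one complex number, taken up to complex conjugation,
classifies the closed orbits. For $i=1,2$, the involution $\rho(a)$ is given by
a symmetric matrix $S$, and we use the substitution
\[
Y=S^2-S^{-2}.
\]
Let $W$ be the four-dimensional space of real symmetric $3\times3$ matrices $Y$
with $Y_{11}=\tr Y=0$, and let
\[
\widetilde W=\{(Y,\ell)\in W\times\mathbb{RP}^2\mid Y\ell\subset\ell\}
\]
be the space of such matrices with a marked eigenline. The group
$K=S^1\times\mathbb Z_2$ acts on both spaces: $S^1$ by rotations about the
first coordinate axis, and $\mathbb Z_2$ by changing the sign of $Y$.

\begin{Proposition}
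\label{Proposition:model}
For $i=1,2$ every orbit in $\hom_i(\Gamma,\Isom(X))$ is closed, and
\[
\mathcal X_1(\Gamma,\Isom(X))\cong W/K,\qquad
\mathcal X_2(\Gamma,\Isom(X))\cong \widetilde W/K .
\]
\end{Proposition}

The quotient $W/K$ is Schwartz's model, and the pairs $(Y,\ell)$ play the role
of the common perpendiculars in \cite{Porti}. The advantage of $\widetilde W$ is
that, once $\ell$ is normalized, the condition on $Y$ is a pair of
\emph{linear} equations. One formula then identifies both quotients with
$\R^3$, after an additional fold when $i=2$.

To prove Proposition~\ref{Proposition:model} we minimize a norm along orbits.
This idea is due to Kempf and Ness \cite{KempfNess} and, over $\R$, to
Richardson and Slodowy \cite{RichardsonSlodowy}. We do not need their theorems,
because here the function to minimize is a sum of six exponentials. The case
$i=0$ has a known complex counterpart: for the trefoil group, a central
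extension of $\Gamma$, the component of irreducible
$\mathrm{SL}_3(\C)$-characters is $\C^2$, see \cite{HeusenerPorti} and
\cite[Theorem~5.4]{Heusener}.

\medskip

Matrices also give a short proof of the second theorem of \cite{Porti}. A
\emph{Fuchsian plane} is a complete totally geodesic surface in $X$ of constant
negative curvature.

\begin{Theorem}[Porti \cite{Porti}]
\label{Thm:Anosov}
For every $C\geq0$ there is $D>0$ with the following property. Let
$\rho\in\hom_i(\Gamma,\Isom(X))$ with $i\in\{0,1,2\}$, and let $x$ be a point
of $\Fix(\rho(a))$ closest to the geodesic $\gamma=\Fix(\rho(b))$. Let $\pi$ be
the nearest point projection to a $\rho(b)$-invariant Fuchsian plane. If
$d(x,\pi(x))\leq C$ and $d(\pi(x),\gamma)>D$, then $\rho$ is Anosov.
\end{Theorem}

The original argument verifies the hypotheses of a local Morse lemma. We
replace it by a ping-pong argument in the style of Tits \cite{Tits}. For the
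general relation between invariant cones and Anosov representations, see
Bochi, Potrie and Sambarino \cite{BPS}.

\paragraph{Organization of the paper:}
Section~\ref{Section:isometries} writes the isometries of order two and three
as matrices. Proposition~\ref{Proposition:model} is proved in
Section~\ref{Section:characters}. The three cases of
Theorem~\ref{Theorem:topology} occupy Sections~\ref{Section:X1},
\ref{Section:X0} and~\ref{Section:X2}. Section~\ref{Section:Anosov}, which
depends only on Section~\ref{Section:isometries}, proves
Theorem~\ref{Thm:Anosov}.

\section{The isometries of the symmetric space $X$}
\label{Section:isometries}

Put $A^*=(A^\T)^{-1}$, and let $\iota\colon[M]\mapsto[M^*]$ be the inversion of
$X$ at $x_0=[\Id]$. It is classical that
\[
G=\Isom(X)=\mathrm{SL}_3(\R)\rtimes\langle\iota\rangle,
\qquad \iota A\iota=A^*.
\]
Since $\mathrm{SL}_3(\R)\cong\mathrm{PGL}_3(\R)$, any invertible matrix defines
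an element of $G$, with scalars acting trivially.

\subsection{Involutions}

Let $\mathcal I_i\subset G$ be the set of possible values of $\rho(a)$ in the
$i$-th component. An element of order two in $\mathrm{SL}_3(\R)$ has
eigenvalues $1,-1,-1$, so
\[
\mathcal I_0=\{2P-\Id\mid P^2=P,\ \operatorname{rank}P=1\}.
\]
For $S\in\mathrm{SL}_3(\R)$ we have $(S\iota)^2=SS^*$, so $S\iota$ is an
involution exactly when $S$ is symmetric. In that case
\begin{equation}
\label{eqn:action}
g(S\iota)g^{-1}=(gSg^\T)\iota,\qquad \iota(S\iota)\iota=S^{-1}\iota
\end{equation}
for every invertible matrix $g$. Let $\mathcal S_1$ be the set of positive
definite symmetric matrices, and $\mathcal S_2$ the set of symmetric matrices
with one positive and two negative eigenvalues. The former give the conjugates
of the inversion $\iota$, and the latter those of the reflection
$\diag(1,-1,-1)\iota$. Thus
\[
\mathcal I_i=\mathcal S_i/\R_{>0}\qquad\text{for }i=1,2.
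\]

\subsection{Rotations}

Identify $\R^3$ with $\R\oplus\C$, and set $R_\theta(y,z)=(y,e^{i\theta}z)$ and
$R=R_{2\pi/3}$. An element of order three in $G$ lies in $\mathrm{SL}_3(\R)$
and has eigenvalues $1,e^{\pm2\pi i/3}$, so it is conjugate to $R$. As $R^*=R$,
the centralizer $Z$ of $R$ in $G$ is generated by $\iota$ and the maps
\begin{equation}
\label{eqn:centralizer}
(y,z)\mapsto(\mu y,\lambda z),\qquad \mu\in\R^*,\ \lambda\in\C^*.
\end{equation}
Up to a scalar we may take $\mu>0$. Hence $Z$ is also generated by
\[
\Delta=\{\diag(e^\alpha,e^\beta,e^\beta)\mid\alpha,\beta\in\R\}
\qquad\text{and}\qquad
K=\{R_\theta\}\times\langle\iota\rangle .
\]

We parameterize $W$ by $u=u_1+iu_2$ and $w=w_1+iw_2$ in $\C$:
\[
Y_{u,w}=\begin{pmatrix}0&u_1&u_2\\u_1&w_1&w_2\\u_2&w_2&-w_1\end{pmatrix},
\qquad\text{that is,}\qquad
Y_{u,w}(y,z)=\bigl(\re(\bar uz),\,yu+w\bar z\bigr).
\]
The rotation $R_\theta$ acts on $W$ by conjugation and $\iota$ by a change of
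sign, so
\begin{equation}
\label{eqn:weights}
R_\theta\cdot(u,w)=(e^{i\theta}u,e^{2i\theta}w),\qquad
\iota\cdot(u,w)=(-u,-w).
\end{equation}
On $\widetilde W$, in addition, $R_\theta$ sends $\ell$ to $R_\theta\ell$ and
$\iota$ leaves $\ell$ unchanged.

\section{The variety of characters}
\label{Section:characters}

\subsection{Fixing the generator of order three}

The projection to an orbit space is an open map. Therefore a space of closed
orbits, with its quotient topology, is the subspace of closed points of the
full orbit space.

\begin{Lemma}
\label{Lemma:reduction}
There is a homeomorphism $\mathcal I_i/Z\cong\hom_i(\Gamma,G)/G$. In particular,
$\mathcal X_i(\Gamma,G)$ is homeomorphic to the space of closed $Z$-orbits in
$\mathcal I_i$.
\end{Lemma}

\begin{proof}
We have $\hom_i(\Gamma,G)=\mathcal I_i\times\mathcal O$, where $\mathcal O$ is
the conjugacy class of $R$. The map $\phi\mapsto(\phi,R)$ induces a continuous
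bijection between the two orbit spaces. The class $\mathcal O$ is closed in
$G$, so the orbit map $G\to\mathcal O$ is open
\cite[Chapter~II, \S3]{Helgason}. Hence
$(g,\phi)\mapsto(g\phi g^{-1},gRg^{-1})$ is an open map from
$G\times\mathcal I_i$ to $\mathcal I_i\times\mathcal O$, and the bijection is
open too.
\end{proof}

We shall recognize quotients by $K$ as follows.

\begin{Lemma}
\label{Lemma:section}
Let $K$ act continuously on a metrizable space $E$, and let $\Sigma\subset E$
be a closed subset that meets every orbit. Let $F\colon\Sigma\to\R^3$ be a
proper continuous surjection whose fibers are the intersections of $\Sigma$
with the orbits. Then $E/K\cong\R^3$.
\end{Lemma}

\begin{proof}
The map $F$ is closed because it is proper, and $\Sigma\to E/K$ is closed
because $K$ is compact. So they are two quotient maps with the same fibers.
\end{proof}

\subsection{Balanced matrices and closed orbits}

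\begin{Definition}
For an invertible symmetric matrix $S$, put $\Phi(S)=S^2-S^{-2}$. We call $S$
\emph{balanced} if $\Phi(S)\in W$.
\end{Definition}

\begin{Lemma}
\label{Lemma:balanced}
For every invertible symmetric matrix $S$ there is a unique $g\in\Delta$ such
that $gSg$ is balanced. It depends continuously on $S$.
\end{Lemma}

\begin{proof}
Let $g=\diag(e^\alpha,e^\beta,e^\beta)$ and $T=gSg$, and consider
\[
f(\alpha,\beta)=\tr(T^2+T^{-2})
=pe^{4\alpha}+qe^{2\alpha+2\beta}+re^{4\beta}
+p'e^{-4\alpha}+q'e^{-2\alpha-2\beta}+r'e^{-4\beta}.
\]
Here $p=S_{11}^2$, $q=2(S_{12}^2+S_{13}^2)$ and
$r=S_{22}^2+2S_{23}^2+S_{33}^2$, while $p',q',r'$ are the same expressions for
$S^{-1}$. Differentiating the trace gives
\[
\partial_\alpha f=4\,\Phi(T)_{11},\qquad
\partial_\beta f=4\bigl(\Phi(T)_{22}+\Phi(T)_{33}\bigr).
\]
So $T$ is balanced if and only if $(\alpha,\beta)$ is a critical point of $f$.

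An invertible $3\times3$ matrix has no zero row and no zero $2\times2$ block.
Hence $p+q$, $r$, $p'+q'$ and $r'$ are positive. It follows that the Hessian of
$f$ is positive definite. It also follows that $f$ is proper: a bound on $f$
bounds first $|\beta|$ and then $|\alpha|$. Thus $f$ has exactly one critical
point, which is continuous in $S$ by the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition:model}]
Let $\mathcal B_i\subset\mathcal S_i$ be the subset of balanced matrices. The
groups $\Delta$ and $K$ act on $\mathcal S_i$ by \eqref{eqn:action}, and the
action of $\Delta$ includes multiplication by positive scalars. By
Lemma~\ref{Lemma:balanced}, the inclusion induces a homeomorphism
$\mathcal B_i\cong\mathcal S_i/\Delta$. The group $K$ normalizes $\Delta$, and
it preserves $\mathcal B_i$ because
\[
\Phi(R_\theta SR_\theta^{-1})=R_\theta\Phi(S)R_\theta^{-1},\qquad
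\Phi(S^{-1})=-\Phi(S).
\]
Therefore $\mathcal I_i/Z\cong\mathcal B_i/K$. This space is Hausdorff since
$K$ is compact. By Lemma~\ref{Lemma:reduction}, all orbits are closed and
$\mathcal X_i(\Gamma,G)\cong\mathcal B_i/K$.

The function $\lambda\mapsto\lambda^2-\lambda^{-2}$ is a homeomorphism from
$(0,+\infty)$ to $\R$. By the spectral theorem, $\Phi$ is a homeomorphism from
$\mathcal S_1$ to the space of all symmetric matrices, and it preserves
eigenspaces. In particular $\mathcal B_1\cong W$.

A matrix $S\in\mathcal S_2$ has polar decomposition $S=J_\ell|S|$, where
$|S|=(S^2)^{1/2}$ and $J_\ell$ is the half-turn about the eigenline $\ell$ of
the positive eigenvalue of $S$. Conversely, if $\ell$ is any eigenline of any
$T\in\mathcal S_1$, then $J_\ell T\in\mathcal S_2$. These two constructions are
continuous and inverse to each other. As $\Phi(S)=\Phi(|S|)$, the map
$S\mapsto(\Phi(S),\ell)$ is a homeomorphism $\mathcal B_2\cong\widetilde W$.
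Both homeomorphisms are $K$-equivariant.
\end{proof}

\section{The component $\mathcal X_1(\Gamma,\Isom(X))$}
\label{Section:X1}

The following variant of the Hopf map serves for both $i=1$ and $i=2$.

\begin{Lemma}
\label{Lemma:h}
The map
\[
h\colon[0,+\infty)\times\C\to\C\times\R,\qquad
h(s,\zeta)=(s\zeta,\,|\zeta|-s),
\]
is a proper surjection. Its only fibers with more than one point are the
circles $\{0\}\times\{|\zeta|=t\}$, $t>0$.
\end{Lemma}

\begin{proof}
We solve $h(s,\zeta)=(z,t)$. If $z\neq0$, then $\zeta=z/s$, and $|z|/s-s=t$ has
exactly one solution $s>0$. If $z=0$, then $s=0$ or $\zeta=0$, so the fiber is
the point $(-t,0)$ for $t\leq0$ and the stated circle for $t>0$. Properness
follows from $(|\zeta|+s)^2=t^2+4|z|$.
\end{proof}

\begin{Proposition}
\label{Proposition:X1}
$\mathcal X_1(\Gamma,\Isom(X))\cong\R^3$.
\end{Proposition}

\begin{proof}
By \eqref{eqn:weights}, every $K$-orbit in $W$ meets
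$\Sigma=\{(u,w)\mid u=s\geq0\}$, and the orbit determines $s$. The remaining
identifications are $w\sim-w$ when $s>0$, and $w\sim e^{2i\theta}w$ for all
$\theta$ when $s=0$. Hence Lemma~\ref{Lemma:section} applies to
$F(s,w)=h(s,w^2)$, and we conclude by Proposition~\ref{Proposition:model}.
\end{proof}

\section{The component $\mathcal X_0(\Gamma,\Isom(X))$}
\label{Section:X0}

\begin{Proposition}
\label{Proposition:X0}
$\mathcal X_0(\Gamma,\Isom(X))$ is homeomorphic to the closed half-plane
$H=\{\zeta\in\C\mid\im\zeta\geq0\}$, and hence to $[0,1]\times[0,+\infty)$.
\end{Proposition}

\begin{proof}
Identify $\mathcal I_0$ with the space of projections of rank one. These are
the matrices $P=v\,(v')^\T$, where $v=(y,z)$ and $v'=(y',z')$ satisfy
\[
\langle v,v'\rangle=yy'+\re(z\overline{z'})=1.
\]
The number $z\overline{z'}=P_{22}+P_{33}+i(P_{32}-P_{23})$ is a continuous
function of $P$. Conjugation by $\iota$ exchanges $v$ and $v'$, and conjugation
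by \eqref{eqn:centralizer} acts by
\[
(y,y')\mapsto(\mu y,\,y'/\mu),\qquad
(z,z')\mapsto(\lambda z,\,z'/\bar\lambda).
\]
So we get a continuous $Z$-invariant map $\chi\colon\mathcal I_0\to H$ by
choosing whichever of $z\overline{z'}$ and its conjugate lies in $H$. It has a
continuous section $\zeta\mapsto P_\zeta$, given by
\[
y=\sqrt{|1-\re\zeta|},\qquad y'=\operatorname{sign}(1-\re\zeta)\,y,\qquad
z=\overline{z'}=\sqrt\zeta,
\]
with $\sqrt\zeta$ in the closed first quadrant. By Lemma~\ref{Lemma:reduction},
it remains to check that the orbit of $P_\zeta$ is the one and only closed
orbit in $\chi^{-1}(\zeta)$.

Let $\chi(P)=\zeta$. After applying $\iota$ if necessary,
\[
yy'=1-\re\zeta,\qquad z\overline{z'}=\zeta .
\]
The parameters $\mu$ and $\lambda$ act independently on the solutions of these
two equations. When a right-hand side is nonzero, the solutions of that
equation form a single orbit. When it is zero, every orbit of solutions has
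$(0,0)$ in its closure. Thus $P_\zeta$ lies in the closure of the orbit of $P$,
which gives uniqueness. Moreover, the orbit of $P_\zeta$ is:
\begin{enumerate}[(a)]
\item the whole fiber $\chi^{-1}(\zeta)$, if $\zeta\neq0$ and $\re\zeta\neq1$;
\item the set of $P\in\chi^{-1}(\zeta)$ whose first row and column vanish, if
$\re\zeta=1$;
\item the single point $\diag(1,0,0)$, if $\zeta=0$.
\end{enumerate}
In each case it is closed.
\end{proof}

\section{The component $\mathcal X_2(\Gamma,\Isom(X))$}
\label{Section:X2}

\begin{Proposition}
\label{Proposition:X2}
$\mathcal X_2(\Gamma,\Isom(X))\cong\R^3$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{Proposition:model} we have to compute $\widetilde W/K$.
Every line can be moved by some $R_\theta$ to the line $\ell_s$ spanned by
$(c,s,0)$, where $c=\sqrt{1-s^2}$, for a unique $s\in[0,1]$. So the closed set
$\Sigma\subset\widetilde W$ of pairs of the form $(Y,\ell_s)$ meets every
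orbit, and the orbit determines $s$.

The matrix $Y_{u,w}$ preserves $\ell_s$ if and only if it sends $(c,s,0)$ to a
vector orthogonal to $(-s,c,0)$ and to $(0,0,1)$. This reads
\[
(c^2-s^2)\,u_1+cs\,w_1=0,\qquad c\,u_2+s\,w_2=0.
\]
Neither equation is trivial for any $s\in[0,1]$, and their solutions are
\[
(u_1,w_1)=\xi\,(-cs,\ c^2-s^2),\qquad (u_2,w_2)=\eta\,(-s,\ c),
\qquad \xi,\eta\in\R.
\]
With $\tau=\xi+i\eta$, the coordinates $(s,\tau)$ identify $\Sigma$ with
$[0,1]\times\C$. The inversion $\iota$ acts by $\tau\mapsto-\tau$. The other
identifications come from the rotations $R_\theta$ that preserve $\ell_s$,
and we read them off \eqref{eqn:weights}:
\begin{enumerate}[(a)]
\item For $0<s<1$, only the identity preserves $\ell_s$.
\item For $s=0$, every $R_\theta$ does. Here $(u,w)=(0,\tau)$, so $R_\theta$
acts by $\tau\mapsto e^{2i\theta}\tau$.
\item For $s=1$, only the identity and $R_\pi$ do. Here $(u,w)=(-i\eta,-\xi)$,
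so $R_\pi$ acts by $\tau\mapsto\bar\tau$.
\end{enumerate}
Passing to $\zeta=\tau^2$ accounts for $\iota$. By Lemma~\ref{Lemma:section},
it suffices to find a proper surjection $[0,1]\times\C\to\R^3$ that makes
exactly the identifications
\begin{equation}
\label{eqn:gluing}
(0,\zeta)\sim(0,|\zeta|),\qquad (1,\zeta)\sim(1,\bar\zeta).
\end{equation}

If $(z,t)=h(s,\zeta)$, then the number $r=t-|z|+1$ equals $(1-s)(1+|\zeta|)$,
which is nonnegative exactly when $s\leq1$. Since $(z,t)\mapsto(z,r)$ is a
homeomorphism of $\C\times\R$, Lemma~\ref{Lemma:h} shows that
\[
(s,\zeta)\longmapsto(z,r)=\bigl(s\zeta,\ (1-s)(1+|\zeta|)\bigr)
\]
is a proper surjection from $[0,1]\times\C$ to the half-space
$\C\times[0,+\infty)$. It makes exactly the first identification in
\eqref{eqn:gluing}, and it sends $(1,\zeta)$ to $(\zeta,0)$. Now fold the
boundary of the half-space by
\[
(z,r)\longmapsto\bigl(\re z,\ (\im z+ir)^2\bigr)\in\R\times\C .
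\]
This is a proper surjection that identifies $(z,0)$ with $(\bar z,0)$ and
nothing else. The composition is the required map.
\end{proof}

Propositions~\ref{Proposition:X1}, \ref{Proposition:X0}
and~\ref{Proposition:X2} prove Theorem~\ref{Theorem:topology}.

\section{Anosov representations}
\label{Section:Anosov}

The subgroup $\Gamma_2=\langle b\rangle*\langle aba\rangle$ has index two in
$\Gamma$, and every representation $\rho$ maps it into $\mathrm{SL}_3(\R)$.
Passing to a subgroup of finite index does not affect the Anosov property
\cite{GuichardWienhard}. We use its standard formulation by singular values
$\sigma_1\geq\sigma_2\geq\sigma_3$, see \cite{KLP} and
\cite[Sections~3 and~4]{BPS}: $\rho$ is Anosov if and only if there are
$c,\kappa>0$ such that
\begin{equation}
\label{eqn:gap}
\frac{\sigma_2}{\sigma_1}(\rho(g))\leq c\,e^{-\kappa|g|}
\qquad\text{for all }g\in\Gamma_2,
\end{equation}
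where $|g|$ is the word length.

\subsection{Invariant planes and an invariant cone}

The map $Y\mapsto[e^Y]$ identifies the space $T_{x_0}X$ of traceless symmetric
matrices with $X$. That space is the orthogonal sum of $W$ and the line spanned
by $\diag(2,-1,-1)$. By \eqref{eqn:weights}, this line is the fixed set of $R$.

\begin{Lemma}
\label{Lemma:planes}
The tangent space $V$ at $x_0$ of an $R$-invariant Fuchsian plane through $x_0$
is one of the subspaces $\{u=0\}$ and $\{w=0\}$ of $W$.
\end{Lemma}

\begin{proof}
As $R$ fixes only a line, it acts on $V$ as a rotation of order three, so
$V\subset W$. For a basis $Y,Y'$ of $V$, the skew-symmetric matrix $[Y,Y']$
therefore commutes with $R$. It is nonzero because the plane is not flat, so it
generates the circle $\{R_\theta\}$. Since the plane is totally geodesic,
$[[Y,Y'],V]\subset V$ \cite[Chapter~IV, \S7]{Helgason}. Thus $V$ is invariant
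under every $R_\theta$, and the claim follows from \eqref{eqn:weights}.
\end{proof}

Let $Y$ be $Y_{0,1}$ or $Y_{1,0}$. Its eigenvalues are $1,0,-1$. Unit
eigenvectors for $\pm1$ are $v_+=e_2$ and $v_-=e_3$ in the first case, and
$v_\pm=(e_1\pm e_2)/\sqrt2$ in the second. For $\varepsilon=\pm1$ we find
\begin{equation}
\label{eqn:transverse}
|\langle R^\varepsilon v_+,v_-\rangle|=\tfrac{\sqrt3}2\ \text{ or }\ \tfrac34,
\quad\text{respectively.}
\end{equation}

\begin{Lemma}
\label{Lemma:cone}
The two matrices $N_\varepsilon=R^\varepsilon v_+v_-^\T$ have a neighborhood $U$
such that every product $g$ of $n$ elements of $U$ satisfies
$\sigma_2(g)/\sigma_1(g)\leq2^{-n}$.
\end{Lemma}

\begin{proof}
Let $\Omega=\{v\in\R^3\mid|\langle v,v_-\rangle|\geq|v|/2\}$. By
\eqref{eqn:transverse}, $N_\varepsilon$ maps the unit vectors of $\Omega$ to
interior points of $\Omega$ of norm at least $1/2$. Also
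$\Lambda^2N_\varepsilon=0$. By compactness, every $N$ close enough to
$N_\varepsilon$ satisfies
\[
N\Omega\subset\Omega,\qquad |Nv|\geq|v|/3\ \text{ for }v\in\Omega,\qquad
\|\Lambda^2N\|\leq1/18 .
\]
For a product $g$ of $n$ such matrices, $\sigma_1(g)\geq3^{-n}$ and
$\sigma_1(g)\sigma_2(g)=\|\Lambda^2g\|\leq18^{-n}$.
\end{proof}

\subsection{Limits of rank one}

\begin{proof}[Proof of Theorem~\ref{Thm:Anosov}]
Having finite order, $\rho(b)$ fixes a point of the invariant plane. After
conjugation, this point is $x_0$ and $\rho(b)=R$. By Lemma~\ref{Lemma:planes}
the plane is orthogonal to $\gamma$, and a further conjugation by some
$R_\theta$ gives $\pi(x)=[e^{tY}]$ with $Y\in\{Y_{0,1},Y_{1,0}\}$ and $t\geq0$.
The point of $\gamma$ closest to $\pi(x)$ is $x_0$, so $t$ is a fixed multiple
of $d(\pi(x),\gamma)$. Write $x=[M]$ with $M=e^{tY}m$ and $d([m],x_0)\leq C$.

Write $\rho(a)=A$ with $A=A^{-1}$ if $i=0$, and $\rho(a)=A\iota$ with $A=A^\T$
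if $i=1,2$, where $\det A=1$. In all cases
\[
\rho(a)x_0=[A],\qquad \rho(aba)=ARA^{-1}.
\]
Let $p$ be the point of $\gamma$ closest to $x$. The projection to $\gamma$ is
$1$-Lipschitz, so $d(p,x_0)\leq C$. By the choice of $x$, the segment $xp$ is
orthogonal to $\Fix(\rho(a))$. Hence $\rho(a)$ agrees at $p$ with the inversion
$MM^\T\iota$ at $x$, and so $d([A],[MM^\T])\leq2C$. In other words,
\[
A=e^{tY}mm^\T e^{tY}m'\qquad\text{with }d([m'],x_0)\leq2C.
\]

Suppose that the theorem fails for some $C$. Then there is a sequence of
non-Anosov representations as above with $t\to+\infty$. We may assume that $i$
and $Y$ are constant, and that $m\to m_\infty$ and $m'\to m_\infty'$ in
$\mathrm{SL}_3(\R)$. Since $e^{-t}e^{\pm tY}\to v_\pm v_\pm^\T$,
\[
e^{-2t}A\to|m_\infty^\T v_+|^2\,v_+v_+^\T\,m_\infty',\qquad
e^{-2t}A^{-1}\to|m_\infty^{-1}v_-|^2\,(m_\infty')^{-1}\,v_-v_-^\T .
\]
Both limits have rank one. If $i=0$ they are equal, so they are multiples of
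$v_+v_-^\T$. If $i=1,2$ they are symmetric, so they are multiples of
$v_+v_+^\T$ and $v_-v_-^\T$ respectively. In either case,
\eqref{eqn:transverse} shows that $e^{-4t}AR^{\pm1}A^{-1}$ converges to a
nonzero multiple of $v_+v_-^\T$. Thus, far enough along the sequence, each of
the four matrices
\[
\rho(b^\varepsilon ab^{\varepsilon'}a)=R^\varepsilon AR^{\varepsilon'}A^{-1},
\qquad\varepsilon,\varepsilon'\in\{\pm1\},
\]
has a nonzero scalar multiple in the neighborhood $U$ of
Lemma~\ref{Lemma:cone}.

A reduced word in $\Gamma_2$ alternates between the letters $b^{\pm1}$ and
$ab^{\pm1}a$. After deleting at most one letter at each end, it is a product of
blocks $b^\varepsilon ab^{\varepsilon'}a$. The ratio $\sigma_2/\sigma_1$ is
unchanged by scalars, and the deletion changes it by a factor bounded in terms
of $\rho$. So Lemma~\ref{Lemma:cone} gives \eqref{eqn:gap}, a contradiction.
\end{proof}

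\begin{Remark}
The hypotheses can be met in every component. Take $Y=Y_{1,0}$, $\rho(b)=R$ and
$\rho(a)=e^{tY}\phi\,e^{-tY}$, where $\phi$ is $R_\pi$, $\iota$ or
$\diag(-1,-1,1)\iota$ for $i=0,1,2$ respectively. Each $\phi$ fixes $x_0$ and
sends $Y$ to $-Y$. So the segment from $x_0$ to $x=[e^{tY}]$ is a common
perpendicular of the two fixed point sets, and Theorem~\ref{Thm:Anosov} applies
with $C=0$ for large $t$.
\end{Remark}

\end{document}
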